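\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}_n}
\newcommand{\bV}{\mathbf{V}_n}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bounded distributions and harmonic cocycles]{Bounded distributions and harmonic cocycles:\\ a short proof of the Rotger--Seveso comparison theorem}
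\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be Ihara's $p$-arithmetic group in an indefinite quaternion algebra over $\Q$ and let $k\geq 2$ be even. Rotger and Seveso proved that the first cohomology of $\Gamma$ with values in harmonic cocycles of weight $k$ agrees with its first cohomology with values in bounded distributions on $\mathbb{P}^1(\Q_p)$. Their proof depends on Teitelbaum's integral theory of the $p$-adic upper half-plane. We give a self-contained proof in which that theory is replaced by the eigenvalues of one diagonal matrix and the contraction principle. We also include a short deduction of the existence of their $\mathcal{L}$-invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal{B}$ be an indefinite quaternion algebra over $\Q$, split at a prime $p$, and let $\Gamma$ be the group of units of norm one in an Eichler $\Z[1/p]$-order of $\mathcal{B}$. Let $k\geq2$ be even and write $k=n+2=2m+2$. A $p$-new cusp form of weight $k$ on $\mathcal{B}$ gives a class in $H^1(\Gamma,C_{har})$, where $C_{har}$ is the space of harmonic cocycles of weight $k$ on the Bruhat--Tits tree. A harmonic cocycle integrates the functions on $\mathbb{P}^1(\Q_p)$ that are locally polynomial of degree at most $n$. To define $\mathcal{L}$-invariants and Darmon cycles one has to integrate logarithms as well.

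Darmon \cite{Dar} and Orton \cite{Or} did this for $\mathcal{B}=\mathrm{M}_2(\Q)$, and Greenberg \cite{Gr2} for $k=2$. The general case is due to Rotger and Seveso, whose comparison theorem \cite[Theorem 3.5]{RS} states that the natural map
\[
r:H^1(\Gamma,\cD^b)\longrightarrow H^1(\Gamma,C_{har})
\]
is an isomorphism. Here $\cD^b$ is a space of bounded locally analytic distributions.

Their proof takes two results from Teitelbaum's paper on modular representations of $\mathrm{PGL}_2$. One is an exact sequence of integral cochains on the tree \cite[pp.~564--566]{Te}. The other is the residue isomorphism for integral forms on the formal upper half-plane \cite[pp.~569--574]{Te}. Grosse-Kl\"onne \cite{GK} later obtained the residue isomorphism by algebraic geometry on the special fibre. Vign\'eras \cite{Vi} studied the dual question, that of lattices in locally algebraic representations, by means of coefficient systems on the tree. Another way to lift classes to distributions combines the control theorem for overconvergent cohomology with the resolutions of Kohlhaase and Schraen \cite{KS}; see Gehrmann and Pati \cite{GP}.

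The main goal of this note is to prove the comparison theorem, which is Theorem \ref{main} below, without any of these results. The matrix $\beta=\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right)$ acts on monomials by
\begin{equation}\label{diag}
x^i|\beta=p^{m-i}x^i\qquad(i\geq0),
\end{equation}
and we use this formula twice.
\begin{itemize}
\item Separating $i\leq m$ from $i>m$, we divide a vector at a vertex between two outgoing edges without increasing its norm. Hence a cochain with bounded divergence lies at bounded distance from a harmonic one (\S\ref{Sdiv}).
\item Separating $i\leq n$ from $i>n$, we find that subdivision of discs contracts the higher moments. Hence a bounded harmonic cocycle extends uniquely to a bounded distribution (\S\ref{Sdist}).
\end{itemize}
With these two facts a bounded representative of any class can be written down (\S\ref{Smain}). The argument uses no reduction modulo $p$, sheaf cohomology, slope decomposition or long exact sequence. It covers every $p$, every even $k\geq2$ and every complete coefficient field, and it includes the Eisenstein classes. In \S\ref{Sformal} we check that our definition of boundedness matches that of \cite{RS}.

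Several ideas are borrowed. The statements of Propositions \ref{div} and \ref{lift} are essentially Teitelbaum's two results, and Lemma \ref{split} is close, in dual form, to the lattice computations of \cite{Vi}. Solving the divergence equation outwards from a root is classical; see \cite[\S4]{LM} for the version without norms. Proposition \ref{lift} is a form of the theorem of Amice--V\'elu and Vishik. We prove it by the method of lifting by iteration of $U_p$, due to Stevens, Pollack--Stevens \cite{PS} and Greenberg \cite{Gr1} (see also \cite{GM}), applied on the tree instead of in cohomology. Finally, the passage through bounded harmonic cocycles, Lemma \ref{ultra} and the use of coset representatives in \S\ref{Smain} come from \cite[\S3.1]{RS}. Everything we use from this list is proved below.

Our second goal, in \S\ref{SL}, is to recover the other theorem of \cite{RS}, which yields the $\mathcal{L}$-invariant. There we follow the strategy of Spie\ss\ \cite[Lemma 6.2]{Sp} and \cite[\S1.3]{GP}, and obtain the required vanishing from the maximum principle.

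\section{Integral structures on the tree}

\subsection{Quaternion algebras and the Bruhat--Tits tree}\label{Stree}

Let $N^-\geq1$ be the discriminant of $\mathcal{B}$, let $N^+$ be prime to $N^-$, and let $p\nmid N^+N^-$. We take the Eichler order defining $\Gamma$ to have level $N^+$. A splitting of $\mathcal{B}$ at $p$ embeds $\mathcal{B}^\times$ in $G:=\mathrm{GL}_2(\Q_p)$.

Let $\cV$ and $\cE$ be the sets of vertices and oriented edges of the tree of $G$. An edge $e$ has a source $s(e)$, a target $t(e)$ and an opposite $\bar e$. The rays beginning with $e$ end in a disc $U_e\subset\mathbb{P}^1(\Q_p)$. Let $e_0$ be the edge with $U_{e_0}=\Z_p$. Its target $v_0$ has stabilizer $\Q_p^\times\mathrm{GL}_2(\Z_p)$. This group is doubly transitive on the $p+1$ neighbours of $v_0$, so $G$ is transitive on oriented paths of length two.

We need only the following standard facts about $\Gamma$. By strong approximation it is dense in $\mathrm{SL}_2(\Q_p)$. Hence $s(e_0)$ and $t(e_0)$ represent its two orbits on $\cV$, and $\cE^+:=\Gamma e_0$ contains exactly one of $e,\bar e$ for every $e$. The stabilizers $\Gamma_v$ and $\Gamma_e$ are arithmetic Fuchsian groups, so they are finitely generated. So is $\Gamma$, being the amalgam of $\Gamma_{s(e_0)}$ and $\Gamma_{t(e_0)}$ over $\Gamma_{e_0}$ (cf.\ \cite[II.1.4]{Se1}).

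\subsection{Cochains and their norms}

Fix a complete extension $K_p/\Q_p$, with $|p|=p^{-1}$. The group $G$ acts on the right on functions of $x$ by
\[
(\phi|g)(x)=\frac{(cx+d)^n}{\det(g)^m}\,\phi\Big(\frac{ax+b}{cx+d}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Let $\bP$ be the space of polynomials of degree at most $n$ over $K_p$. Let $\bV$ be its dual, with the action $(g\xi)(P)=\xi(P|g)$. For $\xi\in\bV$ put
\[
|\xi|_{v_0}=\max_{0\leq i\leq n}|\xi(x^i)|,\qquad |\xi|_{gv_0}=|g^{-1}\xi|_{v_0},\qquad |\xi|_e=\max(|\xi|_{s(e)},|\xi|_{t(e)}).
\]
These norms are well defined because the stabilizer of $v_0$ preserves the first one.

Let $C(\cV)$ be the space of functions $h:\cV\to\bV$. Let $C_0(\cE)$ be the space of functions $c:\cE\to\bV$ with $c(\bar e)=-c(e)$. The group $G$ acts on both, by $(gh)(v)=g(h(g^{-1}v))$ and likewise for $c$. It preserves the possibly infinite norms
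\[
\|h\|=\sup_v|h(v)|_v,\qquad \|c\|=\sup_e|c(e)|_e=\sup_e|c(e)|_{t(e)}.
\]
The divergence
\[
\dv:C_0(\cE)\to C(\cV),\qquad (\dv c)(v)=\sum_{s(e)=v}c(e),
\]
is $G$-equivariant and satisfies $\|\dv c\|\leq\|c\|$. Its kernel is the space $C_{har}$ of \emph{harmonic cocycles}. Those of finite norm form the subspace $C^b_{har}$.

\subsection{The divergence equation}\label{Sdiv}

\begin{lemma}\label{split}
Let $e\neq e'$ be edges with source $v$. Every $\xi\in\bV$ can be written as $\xi=\eta+\eta'$ with $|\eta|_e\leq|\xi|_v$ and $|\eta'|_{e'}\leq|\xi|_v$. The map $\xi\mapsto\eta$ can be taken linear and defined over $\Q_p$.
\end{lemma}

\begin{proof}
By transitivity we may assume that $v=v_0$, $t(e)=\beta^{-1}v_0$ and $t(e')=\beta v_0$. By \eqref{diag}, the norms at these two neighbours are
\[
|\eta|_{t(e)}=\max_i|p^{m-i}\eta(x^i)|,\qquad |\eta'|_{t(e')}=\max_i|p^{i-m}\eta'(x^i)|.
\]
Let $\eta(x^i)$ be $\xi(x^i)$ for $i\leq m$ and $0$ for $i>m$, and let $\eta'=\xi-\eta$.
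\end{proof}

\begin{proposition}\label{div}
For every $h\in C(\cV)$ there is $u\in C_0(\cE)$ with $\dv u=h$ and $\|u\|\leq\|h\|$.
\end{proposition}

\begin{proof}
Visit the vertices in order of their distance from $v_0$. On reaching $v\neq v_0$, we have defined $u$ on exactly one edge with source $v$, the one pointing to $v_0$, and its value there has norm at most $\|h\|$. Let $\xi$ be $h(v)$ minus that value; at $v=v_0$ let $\xi=h(v_0)$. Then $|\xi|_v\leq\|h\|$. At least $p\geq2$ edges with source $v$ remain. Divide $\xi$ between two of them by Lemma \ref{split}, and set $u=0$ on the others.
\end{proof}

\section{$p$-adic integration}

\subsection{Distributions and harmonic cocycles}\label{Sdist}

Let $\cA$ be the space of $K_p$-valued locally analytic functions on $\mathbb{P}^1(\Q_p)$, where a pole of order at most $n$ is allowed at $\infty$. Let $\cD$ be the continuous dual of $\cA/\bP$, with $(g\mu)(\phi)=\mu(\phi|g)$. There is a $G$-equivariant map
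\[
r:\cD\to C_{har},\qquad r(\mu)(e)(P)=\mu(P\one_{U_e}).
\]
For $i\geq0$ put $\chi_i=x^i\one_{\Z_p}$. Formula \eqref{diag} gives
\begin{equation}\label{restr}
\chi_i\one_{p\Z_p}=p^{i-m}\,\chi_i|\beta .
\end{equation}

\begin{definition}\label{defb}
A distribution $\mu\in\cD$ is \emph{bounded} if
\[
\|\mu\|:=\sup_{g\in G,\ i\geq0}|\mu(\chi_i|g)|<\infty .
\]
The bounded distributions form a $G$-submodule $\cD^b=\cD^b(K_p)$.
\end{definition}

We show in \S\ref{Sformal} that the space used in \cite{RS} is $\cD^b(\Q_p)\hot K_p$. It equals $\cD^b$ when $K_p/\Q_p$ is finite.

\begin{proposition}\label{lift}
The map $r:\cD^b\to C^b_{har}$ is an isomorphism of Banach spaces.
\end{proposition}

\begin{proof}
Let $\cA_{e_0}\subset\cA$ be the Banach space with orthonormal basis $(\chi_i)_{i\geq0}$, that is, the Tate algebra of $\Z_p$. The stabilizer of $e_0$ is generated by the scalars and by the matrices in $\mathrm{GL}_2(\Z_p)$ with $p\mid c$, so it acts on $\cA_{e_0}$ by isometries. For any edge $e$ we therefore get a Banach space $\cA_e$ of functions supported on $U_e$, with orthonormal basis $(\chi_i|g)$ for any $g$ such that $ge=e_0$. The first $n+1$ basis vectors span $\bP\one_{U_e}$. As a functional on this subspace, $\xi\in\bV$ has norm $|\xi|_{t(e)}$.

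Write $e\to e'$ if $s(e')=t(e)$ and $e'\neq\bar e$. The discs $U_{e'}$ with $e\to e'$ partition $U_e$. On the Banach space of bounded families $\nu=(\nu_e)_{e\in\cE}$ of continuous functionals $\nu_e:\cA_e\to K_p$, define
\[
(T\nu)_e(\phi)=\sum_{e\to e'}\nu_{e'}(\phi\one_{U_{e'}}).
\]
The space $\cA$ is the inductive limit of the spaces $\bigoplus\cA_e$ attached to the partitions of $\mathbb{P}^1(\Q_p)$ into discs, and $T\nu=\nu$ expresses compatibility with subdivision. So the fixed points of $T$ are the continuous functionals $\mu$ on $\cA$ with $\|\mu\|<\infty$.

Every pair $e\to e'$ is a translate of the pair with $U_e=\Z_p$ and $U_{e'}=p\Z_p$. By \eqref{restr}, the restriction $\cA_e\to\cA_{e'}$ is thus diagonal in suitable bases of the above kind, with entries $p^{i-m}$. Hence $\|T\|\leq p^m$. Let $\cN$ be the closed subspace of families with $\nu_e(\bP\one_{U_e})=0$ for all $e$. It is stable under $T$. On $\cN$ only the entries with $i>n$ contribute, so there $T$ has norm at most $p^{-m-1}$.

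Now let $c\in C^b_{har}$. Extend each $c(e)$ to $\nu_e:\cA_e\to K_p$ by zero on the remaining basis vectors, so that $\|\nu\|=\|c\|$. The bounded families extending $c$ form the coset $\nu+\cN$. Harmonicity gives $c(e)=\sum_{e\to e'}c(e')$, which means that $T\nu-\nu\in\cN$. Thus $T$ is a contraction of $\nu+\cN$ and has a unique fixed point $\mu$ in it. This $\mu$ kills $\bP$ because $c(e)+c(\bar e)=0$. Finally $\|\mu-\nu\|\leq\|T\nu-\nu\|$, so $\|c\|\leq\|\mu\|\leq p^m\|c\|$.
\end{proof}

\subsection{The comparison theorem}\label{Smain}

\begin{theorem}[{\cite[Theorem 3.5]{RS}}]\label{main}
The map $r$ and the inclusions induce a commutative square of Hecke modules
\[
\begin{array}{ccc}
H^1(\Gamma,\cD^b)&\longrightarrow&H^1(\Gamma,\cD)\\
\downarrow&&\downarrow\\
H^1(\Gamma,C^b_{har})&\longrightarrow&H^1(\Gamma,C_{har})
\end{array}
\]
whose diagonal $H^1(\Gamma,\cD^b)\to H^1(\Gamma,C_{har})$ is an isomorphism. The same holds with $\cD^b(\Q_p)\hot K_p$ in place of $\cD^b$.
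\end{theorem}

The square comes from a commutative square of $G$-modules. So it commutes, and its arrows commute with the Hecke operators, which are given by double cosets in $\mathcal{B}^\times$. By Proposition \ref{lift}, it remains to show that the bottom arrow is bijective. The last assertion is a separate statement only when $K_p/\Q_p$ is infinite, and is proved in \S\ref{Sformal}.

\begin{lemma}\label{ultra}
\begin{enumerate}
\item[(i)] Let a group act by linear isometries on an ultrametric normed space, and let $z$ be a $1$-cocycle. If $|z(\gamma)|\leq M$ on a set of generators, then $|z(\gamma)|\leq M$ on the whole group.
\item[(ii)] Let $h$ lie in $C(\cV)$ or $C_0(\cE)$, and suppose $\|\gamma h-h\|\leq M$ for all $\gamma\in\Gamma$. Then $\|h\|\leq\max_a\max(M,|h(a)|_a)$, where $a\in\{s(e_0),t(e_0)\}$ or $a=e_0$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the relation $z(\gamma\gamma')=z(\gamma)+\gamma z(\gamma')$ shows that the elements satisfying the bound form a subgroup. For (ii), note that $|h(\gamma a)|_{\gamma a}=|(\gamma^{-1}h)(a)|_a\leq\max(M,|h(a)|_a)$.
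\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Injectivity.} Let $c\in C_{har}$ be such that each $\gamma c-c$ is bounded. Since $\Gamma$ is finitely generated, the bound is uniform in $\gamma$ by Lemma \ref{ultra}(i). By Lemma \ref{ultra}(ii), $c$ is bounded.

\emph{Surjectivity.} Let $z:\Gamma\to C_{har}$ be a cocycle. The map $\sigma\mapsto z(\sigma)(e_0)$ is a cocycle of the finitely generated group $\Gamma_{e_0}$ with values in $(\bV,|\cdot|_{e_0})$. By Lemma \ref{ultra}(i) it is bounded by some $M$.

For each $e\in\cE^+$ choose $\gamma_e\in\Gamma$ with $\gamma_ee_0=e$. Define $f\in C_0(\cE)$ by $f(e)=z(\gamma_e)(e)$ for $e\in\cE^+$, and put
\[
b(\gamma)=z(\gamma)+\gamma f-f .
\]
Given $\gamma\in\Gamma$ and $e\in\cE^+$, let $e'=\gamma e$ and write $\gamma\gamma_e=\gamma_{e'}\sigma$ with $\sigma\in\Gamma_{e_0}$. Using the cocycle relation twice, we get
\[
b(\gamma)(e')=z(\gamma\gamma_e)(e')-z(\gamma_{e'})(e')=\gamma_{e'}\big(z(\sigma)(e_0)\big).
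\]
Hence $\|b(\gamma)\|\leq M$ for all $\gamma$.

The cochain $f$ need not be harmonic, so we correct it. Let $h=\dv f$. Since $z(\gamma)$ is harmonic, $\gamma h-h=\dv b(\gamma)$ has norm at most $M$. By Lemma \ref{ultra}(ii),
\[
\|h\|\leq M':=\max\big(M,\ |h(s(e_0))|_{s(e_0)},\ |h(t(e_0))|_{t(e_0)}\big).
\]
Proposition \ref{div} gives $u$ with $\dv u=h$ and $\|u\|\leq M'$. Then $c=f-u$ is harmonic, and
\begin{equation}\label{final}
\|z(\gamma)+\gamma c-c\|=\|b(\gamma)-\gamma u+u\|\leq M'\qquad(\gamma\in\Gamma).
\end{equation}
So $z$ is cohomologous to a cocycle with values in $C^b_{har}$.
\end{proof}

\subsection{The formal model and base change}\label{Sformal}

We now compare Definition \ref{defb} with the definition in \cite[\S3.1]{RS}, which involves two objects over $\Q_p$.

The first is Morita's isomorphism \cite[\S2.2]{DT}
\[
I(\mu)(\tau)=\mu\Big(\frac1{\tau-x}\Big)
\]
from $\cD(\Q_p)$ to the rigid functions on the $p$-adic upper half-plane $\mathcal{H}_p$. It satisfies $I(g^{-1}\mu)=I(\mu)|_kg$.

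The second is the equivariant line bundle $\omega$ of logarithmic differentials on the semistable formal model of $\mathcal{H}_p$. Call a rigid function $F$ \emph{integral} if $F\,d\tau^{k/2}$ is a section of $\omega^{k/2}$. The integral functions are the unit ball of a Banach space $\mathcal{O}^b$. The bounded distributions of \cite{RS} are by definition $I^{-1}(\mathcal{O}^b\hot K_p)$.

\begin{lemma}\label{dict}
The map $I$ identifies $\cD^b(\Q_p)$ with $\mathcal{O}^b$, and the two norms are equivalent.
\end{lemma}

\begin{proof}
Let $A$ be the affinoid defined by $|\tau-a|=1$ for $0\leq a<p$, with supremum norm $\|\cdot\|_A$. It is the generic fibre of an open subset of the formal model on which $d\tau$ generates $\omega$. The translates of this open subset are dense in the special fibre. As that fibre is reduced, a local section of $\omega^{k/2}$ that is divisible by $p$ on a dense open subset is divisible by $p$. Hence $F$ is integral if and only if $\|F|_kg\|_A\leq1$ for all $g\in G$.

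For $\tau\in A$, expanding $1/(\tau-x)$ in geometric series gives
\[
I(\mu)(\tau)=\sum_{a=0}^{p-1}\sum_{i\geq0}\frac{\mu\big((x-a)^i\one_{a+p\Z_p}\big)}{(\tau-a)^{i+1}}-\sum_{i\geq0}\mu\big(x^{-i-1}\one_{|x|>1}\big)\,\tau^i .
\]
The functions $(\tau-a)^{-i-1}$ and $\tau^i$ are orthonormal on $A$, by uniqueness of partial fractions in $\mathbb{F}_p(\tau)$. So $\|I(\mu)\|_A$ is the largest absolute value of a coefficient. Put $\psi_i=x^i\one_{p\Z_p}$. The test functions above are $\psi_i|\left(\begin{smallmatrix}1&-a\\0&1\end{smallmatrix}\right)$ and $\pm\psi_{n+1+i}|\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Therefore
\[
\sup_g\|I(\mu)|_kg\|_A=\sup_{g,i}|\mu(\psi_i|g)|.
\]
The right side is at most $p^m\|\mu\|$ by \eqref{restr}. It is at least $\|\mu\|$, because $\chi_i$ is a $\Z$-linear combination of the functions $(x-a)^j\one_{a+p\Z_p}$.
\end{proof}

Thus the space of \cite{RS} is $\cD^b(\Q_p)\hot K_p$. It remains to prove the theorem for this space when $K_p/\Q_p$ is infinite.

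\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
As a topological $\Q_p$-vector space, $K_p$ is isomorphic to the space of families in $\Q_p$, indexed by some set $J$, that tend to zero \cite[\S1]{Se2}. Denote coordinates by a subscript $j\in J$. By Proposition \ref{lift} over $\Q_p$, the map $r$ identifies $\cD^b(\Q_p)\hot K_p$ with
\[
X=\{c\in C^b_{har}:\ \|c_j\|\to0\}.
\]
We apply the estimates of \S\ref{Smain} to each coordinate.

Suppose $c\in C_{har}$ and $\gamma c-c\in X$ for all $\gamma$. By Lemma \ref{ultra}, $\|c_j\|$ is at most the maximum of $|c_j(e_0)|_{e_0}$ and of the $\|\gamma c_j-c_j\|$, with $\gamma$ in a finite generating set. So $c\in X$.

Next let $z:\Gamma\to C_{har}$ be a cocycle. The construction of $f,h,u,c$ from $z$ uses only finite sums and linear maps defined over $\Q_p$, so it commutes with taking coordinates. Hence \eqref{final} holds for $z_j$ and $c_j$ with a constant $M'_j$. This constant is the largest norm of the $j$-th coordinates of finitely many vectors in $\bV$, namely $h(s(e_0))$, $h(t(e_0))$ and the $z(\sigma)(e_0)$ for generators $\sigma$ of $\Gamma_{e_0}$. So $M'_j\to0$, and $z(\gamma)+\gamma c-c\in X$.
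\end{proof}

\section{The $\mathcal{L}$-invariant}\label{SL}

Put $\bH=H^1(\Gamma,\cD^b)=H^1(\Gamma,C_{har})$. Let $k_p$ be the maximal unramified subextension of $K_p/\Q_p$. Let $\Div$ be the group of $k_p$-rational divisors supported on the unramified points of $\mathcal{H}_p$, and let $\Div^0$ be its subgroup of degree zero. Each such point $\tau$ reduces to a vertex $\red(\tau)$. Fix a branch $\log_p$ of the logarithm. Following \cite[\S3.2]{RS}, pair $(\tau_2-\tau_1)\otimes P$ with $\mu\in\cD$ in two ways:
\[
\mu\Big(P(x)\log_p\frac{x-\tau_2}{x-\tau_1}\Big)\qquad\text{and}\qquad\sum_{e}r(\mu)(e)(P),
\]
where $e$ runs along the path from $\red(\tau_1)$ to $\red(\tau_2)$. Both pairings are $G$-invariant. For the first, this holds because a M\"obius transformation of $x,\tau_1,\tau_2$ changes the logarithm by a constant, and $\mu$ kills $\bP$. We obtain Hecke-equivariant maps
\[
\Psi^{\log},\ \Psi^{\ord}:H_1(\Gamma,\Div^0\otimes\bP)\longrightarrow\bH^\vee .
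\]
Let $\partial_2:H_2(\Gamma,\bP)\to H_1(\Gamma,\Div^0\otimes\bP)$ be the connecting map of
\begin{equation}\label{divisors}
0\to\Div^0\otimes\bP\to\Div\otimes\bP\to\bP\to0 .
\end{equation}

Fix a prime $\ell\equiv1\pmod{pN^+N^-}$ and normalize $T_\ell$ as for classical forms of weight $k$. The \emph{cuspidal part} $W^c$ of a finite-dimensional Hecke module $W$ is the largest summand on which $T_\ell-\ell^{k-1}-1$ is invertible. The functor $W\mapsto W^c$ is exact. Let $\mathrm{pr}_c:\bH^\vee\to(\bH^c)^\vee$ be the restriction map.

We use Eichler--Shimura theory in the following form (cf.\ \cite[Ch.~8]{Sh}). The spaces $H^i(\Gamma_v,\bV)$ are finite-dimensional. Their cuspidal part is zero for $i\neq1$ and is the parabolic cohomology for $i=1$. With complex coefficients, period integrals identify the latter with $S_k(\Gamma_v)\oplus\overline{S_k(\Gamma_v)}$.

\begin{theorem}[{\cite[Theorem 3.11]{RS}}]\label{ordiso}
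The map $\mathrm{pr}_c\circ\Psi^{\ord}\circ\partial_2:H_2(\Gamma,\bP)\to(\bH^c)^\vee$ is surjective, and its restriction to $H_2(\Gamma,\bP)^c$ is an isomorphism.
\end{theorem}

\begin{proof}
Define $\nabla:C(\cV)\to C_0(\cE)$ by $(\nabla h)(e)=h(t(e))-h(s(e))$. Put $\Delta=\dv\circ\nabla$ and $Z=\ker\Delta$. On a tree $\nabla$ is surjective, and $\dv$ is surjective by Proposition \ref{div}. So we have exact sequences of $G$-modules
\begin{equation}\label{laplace}
0\to Z\to C(\cV)\xrightarrow{\Delta}C(\cV)\to0,\qquad 0\to\bV\to Z\xrightarrow{\nabla}C_{har}\to0 .
\end{equation}
By Shapiro's lemma, $H^i(\Gamma,C(\cV))=H^i(\Gamma_{s(e_0)},\bV)\oplus H^i(\Gamma_{t(e_0)},\bV)$. This space is finite-dimensional, and so is $H^i(\Gamma,\bV)$ by Mayer--Vietoris. Hence all terms of \eqref{laplace} have finite-dimensional cohomology.

We claim that $\Delta$ is injective, hence bijective, on $H^1(\Gamma,C(\cV))^c$. As $n$ is even, the representation $\bV$ of $\mathcal{B}^\times$ is defined over $\Q$, so we may check this with complex coefficients. The space is then $S\oplus\overline S$, where $S$ consists of the families $(F_v)_{v\in\cV}$ with $F_v\in S_k(\Gamma_v)$ and $F_{\gamma v}|_k\gamma=F_v$. Periods are taken vertex by vertex, so $(\Delta F)_v=\sum_w(F_w-F_v)$, summed over the neighbours $w$ of $v$.

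Suppose $\Delta F=0$. The function $\mathrm{Im}(\zeta)^{k/2}|F_v(\zeta)|$ of the pair $(v,\zeta)$ is $\Gamma$-invariant. Since the $F_v$ are cusp forms and there are two orbits of vertices, it attains its maximum at some $(v,\zeta)$. As $F_v(\zeta)$ is the mean of the neighbouring values $F_w(\zeta)$, the maximum is attained at $(w,\zeta)$ for each neighbour $w$, and by induction for every vertex $w$. It is therefore attained at $(v,\gamma\zeta)$ for all $\gamma\in\Gamma$. By strong approximation $\Gamma$ is dense in $\mathrm{SL}_2(\mathbb{R})$, so $\mathrm{Im}^{k/2}|F_v|$ is constant. The constant is zero, since otherwise $\log\mathrm{Im}$ would be harmonic. Thus $F=0$, which proves the claim.

The first sequence in \eqref{laplace} now gives $H^i(\Gamma,Z)^c=0$ for all $i$. Hence the connecting map $\delta:\bH\to H^2(\Gamma,\bV)$ of the second sequence is an isomorphism on cuspidal parts.

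Finally, $\langle\tau\otimes P,h\rangle=h(\red\tau)(P)$ pairs \eqref{divisors} with that second sequence. On the outer terms it induces the pairing that defines $\Psi^{\ord}$ and the duality between $\bP$ and $\bV$. So the connecting maps are adjoint: $\Psi^{\ord}\circ\partial_2=\pm\delta^\vee$ under the Hecke-equivariant identification $H_2(\Gamma,\bP)=H^2(\Gamma,\bV)^\vee$. The theorem follows.
\end{proof}

\begin{corollary}
There is a unique Hecke-equivariant endomorphism $\mathcal{L}$ of $(\bH^c)^\vee$ such that
\[
\mathrm{pr}_c\circ\Psi^{\log}\circ\partial_2=\mathcal{L}\circ\mathrm{pr}_c\circ\Psi^{\ord}\circ\partial_2 .
\]
\end{corollary}

\begin{proof}
The maps $\mathrm{pr}_c\circ\Psi^{\log}\circ\partial_2$ and $\mathrm{pr}_c\circ\Psi^{\ord}\circ\partial_2$ are Hecke-equivariant with cuspidal target. So both factor through the projection onto $H_2(\Gamma,\bP)^c$, where the second is invertible by Theorem \ref{ordiso}.
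\end{proof}

\end{document}
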